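# Character duality from a triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, starting from the definitions, of the Poincaré–Pontrjagin duality theorem of Harvey, Lawson and Zweck for differential characters. The two relations that define spark classes dualize to the two axioms of a Cheeger–Simons character. Dual cells then turn such a character into a spark, which inverts the duality map explicitly. The same argument decides when the two support conditions can be exchanged on a noncompact manifold.

## 1. Statements and earlier proofs

Let $X$ be a smooth, oriented, second countable $n$-manifold without boundary. Fix $p,q\ge 0$ with $p+q=n-1$, and put $\mathbb T=\mathbb R/\mathbb Z$ and $\varepsilon=(-1)^{p+1}$. Currents are graded by degree, and "form" means smooth form. A current is *integrally flat* if it is locally $R+dS$, with $R,S$ rectifiable of integer multiplicity.

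A *spark* is a current $a$ with $da=\phi-R$, where $\phi$ is a form and $R$ is integrally flat. The group $\hat H^p$ of *differential characters* consists of the sparks of degree $p$, modulo exact currents and integrally flat currents. The group $\hat H^p_c$ is defined in the same way with all supports compact.

For $da=\phi-R$ and $db=\psi-S$, the pairing $\hat H^p\times\hat H^q_c\to\mathbb T$ of [HLZ, (3.3), §6] is defined by

$$
\langle [a],[b]\rangle=\int_X a\wedge S+\varepsilon\int_X\phi\wedge b \pmod{\mathbb Z}. \tag{1}
$$

Here the representatives are chosen so that $a$ is smooth near $\operatorname{supp}S$. We shall evaluate (1) on representatives adapted to a triangulation. The proof shows in passing that the choice among these does not matter.

A homomorphism $f:\hat H^q_c\to\mathbb T$ is *smooth* if there is a $(p+1)$-form $\omega$ such that

$$
f[\eta]=\varepsilon\int_X\omega\wedge\eta \pmod{\mathbb Z} \tag{2}
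$$

for all compactly supported $q$-forms $\eta$. Write $\operatorname{Hom}_\infty(\hat H^q_c,\mathbb T)$ for the group of these.

In [HLZ], $\omega$ is also required to be closed with integral periods, and $f$ to be continuous. The first condition follows from Proposition 2 below. The second is automatic, because $\hat H^q_c$ is topologized so that the classes of forms are an open subgroup carrying the quotient topology.

**Theorem A.** *The pairing (1) induces an isomorphism*
$$\mathcal D:\hat H^p\longrightarrow\operatorname{Hom}_\infty(\hat H^q_c,\mathbb T).$$

For compact $X$ this is the main theorem of [HLZ], Theorem 6.2. For general $X$ it is one half of their Theorem 8.7. The other half asserts the same with the supports exchanged. That assertion is false without a further hypothesis, as §4 shows, and its exact form is the following.

**Theorem B.** *The map $\mathcal D':\hat H^p_c\to\operatorname{Hom}_\infty(\hat H^q,\mathbb T)$ is always surjective. It is injective if and only if $H_{q+1}(X;\mathbb Z)/\mathrm{torsion}$ is free abelian.*

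### Earlier proofs

Harvey, Lawson and Zweck give two proofs. Both use the fundamental exact sequences for characters, a product constructed by slicing currents, and the Hahn–Banach theorem together with the closed range of $d$. The first dualizes the exact sequences. The second treats curvature, torsion and the flat torus in turn, using nondegeneracy of the linking form. Harvey and Lawson [HL] treat manifolds with boundary.

Becker, Benini, Schenkel and Szabo [BBSS] prove Theorem A in the Cheeger–Simons model. They also prove that $\mathcal D'$ is bijective when $X$ has a finite good cover.

The shortest earlier argument I know applies the five lemma to the curvature sequence and the dual of the characteristic class sequence. Green and Mathai write it out for harmonic characters [GM, §3.1], and Ferrari Ruffino and Clemente use a similar diagram for differential homology [FC, §2]. The final diagram chase is brief, but it needs:

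- the two exact sequences;
- the product of characters, and its agreement with the cup product when one factor is flat;
- perfectness of the cup pairing between $H^p(X;\mathbb T)$ and $H_c^{q+1}(X;\mathbb Z)$;
- a second duality, between forms with integral periods and forms modulo those with integral periods.

### What is new

The proof in §3 uses none of these four ingredients and no lemma of [HLZ]. It does not split the character group into pieces, so torsion needs no separate treatment. It needs no finiteness hypothesis, and it constructs $\mathcal D^{-1}$. Its inputs are the dual cell decomposition and the classical theorems of de Rham and Federer recalled in §2, on which [HLZ] also rests. As far as I know, Theorem B beyond finite type and the counterexample in §4 are also new.

Several ideas are borrowed. Lemma 3 constructs a version of Whitney's forms [W, Ch. IV], and smoothing homotopies appear as a source of sparks in [HLZ, 2.8]. Proposition 4 is a simplicial version, proved here from scratch, of the identification of sparks with Cheeger–Simons characters [CS; HLZ, §4], an idea that goes back to Gillet–Soulé and Harris. That cycles and currents define functionals on characters is familiar; see [HLZ, 6.7] and [FC].

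## 2. Classical facts

Fix a smooth triangulation $K$ of $X$, with dual cell decomposition $K^*$. Chains have integer coefficients. Cochains are simplicial cochains of $K$ and are real unless stated otherwise. Let $I$ be the cochain map that integrates forms over simplices.

We regard a chain $e$ as a current by $\int_X\theta\wedge e=\int_e\theta$. For a $(p+1)$-chain, Stokes' theorem then reads $de=\varepsilon\,\partial e$.

The dual cell $\sigma^*$ of a simplex $\sigma$ is a compact subset of the open star $\operatorname{st}\sigma$. A $j$-cochain $t$ gives a current $t^*=\sum_\sigma t(\sigma)\sigma^*$ of degree $j$, and $t\mapsto t^*$ is injective. With suitable orientations of the dual cells [M, §§64–65],

$$d(t^*)=(\delta t)^*,\qquad 1^*=1 .$$

Each of the following facts holds both with arbitrary supports (and locally finite chains) and with all supports compact.

**(R1)** If $u$ is a current on a manifold and $du$ is smooth, then $u$ is a form plus an exact current. In particular, a form that is exact as a current is exact as a form [dR, §§15, 18].

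**(R2)** A closed form $\omega$ is exact if $I\omega$ is a coboundary. This is de Rham's theorem [dR, Ch. IV].

**(F1)** An integrally flat form of positive degree is zero. Indeed, it has locally finite mass, so it is rectifiable [F, 4.2.16] and hence carried by a null set.

**(F2)** Let $M$ be $K$, $K^*$, or a subcomplex of $K$. The inclusion of the cellular chains of $M$ into the integrally flat currents supported in $M$ induces an isomorphism on homology [F, 4.4]. The locally finite version follows from the version for pairs by exhaustion; compare [HZ].

By (F1), a spark determines its $\phi$ and $R$. Both are closed, again by (F1), since $d\phi=dR$.

## 3. Proof of Theorem A

Let $Z_p$ be the group of finite $p$-cycles of $K$. Let $G$ be the group of pairs $(h,\omega)$, with $h:Z_p\to\mathbb T$ a homomorphism and $\omega$ a $(p+1)$-form, such that

$$
d\omega=0,\qquad h(\partial e)=\int_e\omega \pmod{\mathbb Z} \tag{3}
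$$

for every finite $(p+1)$-chain $e$. These are the Cheeger–Simons axioms, imposed only on $K$. We identify both sides of $\mathcal D$ with $G$.

For $M=K$ or $K^*$, call a spark an *$M$-spark* if its $R$ is a cellular cycle of $M$.

**Lemma 1.** *Every character is represented by an $M$-spark. An $M$-spark represents zero if and only if it is an exact current plus a cellular chain of $M$. The same holds with compact supports.*

*Proof.* Let $da=\phi-R$. By (F2), $R+dS$ is cellular for some integrally flat $S$, and then $a-S$ is an $M$-spark.

Suppose an $M$-spark $a$ equals $du+S$, with $S$ integrally flat. Then $\phi=R+dS$, so $dS=-R$ by (F1). Since $dS$ is cellular, (F2) shows that $S$ is a cellular chain plus an exact current. The converse is clear. ∎

### The smooth dual is $G$

**Proposition 2.** *For compactly supported $K$-sparks $b$ of degree $q$, with $db=\psi-z$, the formula*

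$$
\Psi(h,\omega)[b]=h(z)+\varepsilon\int_X\omega\wedge b \tag{4}
$$

*defines an isomorphism $\Psi:G\to\operatorname{Hom}_\infty(\hat H^q_c,\mathbb T)$.*

*Proof.* Let $h$ be any homomorphism and $\omega$ any form. For $b=du$, the right side of (4) is $\pm\int d\omega\wedge u$. Since $u$ can be rescaled, this vanishes mod $\mathbb Z$ for all $u$ exactly when $d\omega=0$. For a chain $b=e$ we have $z=-\varepsilon\,\partial e$, and the right side is $\varepsilon\left(\int_e\omega-h(\partial e)\right)$. So by Lemma 1, formula (4) descends to $\hat H^q_c$ exactly when (3) holds. It then satisfies (2).

Now let $f$ be smooth. Its form $\omega$ is unique, again by rescaling. By (R1), the homomorphism $b\mapsto z$ maps onto $Z_p$, and its kernel consists of the sums of a form and an exact current. The homomorphism

$$b\longmapsto f[b]-\varepsilon\int_X\omega\wedge b$$

vanishes on forms by (2). It vanishes on exact currents too, because (2) applied to exact forms gives $d\omega=0$. It is therefore $h(z)$ for a unique homomorphism $h$. By the first paragraph, $(h,\omega)\in G$. ∎

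### The character group is $G$

**Lemma 3.** *There are linear maps $W$, from $j$-cochains to $j$-forms, and $A$, from $j$-cochains to currents of degree $j-1$ that vanish near the $(j-1)$-skeleton of $K$, such that*

$$
Wt=t^*+dAt+A\delta t,\qquad dW=W\delta,\qquad IW=\mathrm{id}. \tag{5}
$$

*Proof.* The second identity follows by applying $d$ to the first. Identify each oriented simplex with its indicator cochain. We define $W\sigma$ and $A\sigma$, compactly supported in $\operatorname{st}\sigma$, by downward induction on $\dim\sigma$, and extend by locally finite sums.

The current $u=\sigma^*+A\delta\sigma$ is compactly supported in $\operatorname{st}\sigma$. By induction,
$$du=(\delta\sigma)^*+dA\delta\sigma=W\delta\sigma,$$
which is smooth. So (R1), applied in $\operatorname{st}\sigma$, lets us write $u=W\sigma-dA\sigma$. This is the first identity.

The star of a $j$-simplex misses every other simplex of dimension at most $j$. This gives the support property of $A$, and shows that $IW\sigma=\lambda_\sigma\sigma$ for some number $\lambda_\sigma$. Since $IW$ commutes with $\delta$, we have $\lambda_\sigma=\lambda_\tau$ whenever $\sigma$ is a facet of $\tau$. Since $W1=1^*=1$, we have $\lambda_\sigma=1$ for vertices, and hence for all $\sigma$. ∎

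For a $p$-form $\theta$ and an integer $(p+1)$-cocycle $c$, put

$$
a=\theta+Ac,\qquad \phi=d\theta+Wc. \tag{6}
$$

Then $da=\phi-c^*$, and $a=\theta$ near the $p$-skeleton. Every character has a representative of this form. Indeed, Lemma 1 gives a representative $a'$ with $R=c^*$, and (R1) applies to $a'-Ac$.

**Proposition 4.** *The formula $\Phi[a]=(I\theta|_{Z_p}\bmod\mathbb Z,\ \phi)$ defines an isomorphism $\Phi:\hat H^p\to G$.*

*Proof.* The pair lies in $G$ because $\phi$ is closed and

$$I\phi=\delta I\theta+c. \tag{7}$$

*Surjectivity.* Let $(h,\omega)\in G$. Since $\mathbb T$ is divisible, $h$ extends to all finite $p$-chains. Lift the extension to a real cochain $t$. By (3), $c=I\omega-\delta t$ is an integer cocycle.

The closed form $\omega-Wc$ satisfies $I(\omega-Wc)=\delta t$, so by (R2) it equals $d\theta$ for some form $\theta$. Then $t-I\theta$ is a cocycle. After adding the closed form $W(t-I\theta)$ to $\theta$, we have $I\theta=t$ and $\phi=\omega$.

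*Well-definedness and injectivity.* Everything is additive in $(\theta,c)$, so it suffices to prove that the following are equivalent:

- (i) $[a]=0$;
- (ii) for some integer cochain $m$, we have $c=-\delta m$ and $\theta-Wm$ is exact;
- (iii) $\phi=0$, and $I\theta$ is integer-valued on $Z_p$.

By Lemma 1, (i) says that $a-m^*$ is exact for some integer cochain $m$. Applying $d$ and (F1) shows that this forces $c=-\delta m$. When $c=-\delta m$, (5) gives $a-m^*=\theta-Wm+dAm$. So (i) and (ii) are equivalent.

If (ii) holds, then $\phi=d(\theta-Wm)=0$ and $I\theta=m$ on cycles. This is (iii).

Assume (iii). Then $I\theta \bmod\mathbb Z$ vanishes on cycles, so it factors through $\partial$. Extending and lifting as above, we get

$$I\theta=m+\delta s \tag{8}$$

with $m$ an integer cochain and $s$ a real one. By (7), $c=-\delta m$. Thus $\theta-Wm$ is closed and $I(\theta-Wm)=\delta s$, so it is exact by (R2). This is (ii). ∎

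**End of the proof.** Take $a$ as in (6) and $b$ as in Proposition 2. Since $a=\theta$ near $\operatorname{supp}z$, formula (1) reads

$$\langle[a],[b]\rangle=\int_z\theta+\varepsilon\int_X\phi\wedge b=\Psi(\Phi[a])[b].$$

Hence $\mathcal D=\Psi\circ\Phi$ is an isomorphism. ∎

The inverse is explicit. Given $f$ with form $\omega$, choose a real cochain $t$ with $t(z)\equiv f[b]-\varepsilon\int\omega\wedge b$. Put $c=I\omega-\delta t$, and solve $d\theta=\omega-Wc$, $I\theta=t$. Then $\mathcal D^{-1}f=[\theta+Ac]$.

**Remark (dense range).** For compact $X$, the introduction of [HLZ] also states that the range of $\mathcal D$ is dense among all continuous homomorphisms. To see this, let $f$ be continuous. On forms it lifts to a continuous linear functional, so (2) holds with a closed current in place of $\omega$. By (R1), this current is a form plus $dv$ for some current $v$.

Put $g_v[b]=\int v\wedge\psi \bmod \mathbb Z$. Then $f-g_v$ is smooth. Choose forms $v_j\to v$ in the strong topology of currents. The homomorphisms $f-g_v+g_{v_j}$ are smooth, and they converge to $f$ uniformly on compact sets because $[b]\mapsto\psi$ is continuous.

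## 4. Exchanging the supports

This section is needed only for noncompact $X$, where [HLZ] does not spell out the topology on $\hat H^q$. We use smooth convergence on compact sets. For compact $Y\subset X$, let $N_Y$ be the subgroup of classes of sparks that vanish near $Y$. The basic neighbourhoods of zero are the sets $[V]+N_Y$, with $V$ a neighbourhood of zero in the $q$-forms.

The group $\operatorname{Hom}_\infty(\hat H^q,\mathbb T)$ consists of the continuous homomorphisms that satisfy (2) for all $q$-forms $\eta$, with $\omega$ compactly supported. Since $\mathbb T$ has no small subgroups, a homomorphism satisfying (2) is continuous exactly when it kills some $N_Y$.

### Proof of Theorem B

Repeat §3 with the supports exchanged. Chains of $K$, including those in $Z_p$, are now locally finite, and $b$ has arbitrary support. Cochains are finitely supported, and $a,\theta,\omega$ have compact support.

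Only the two steps that extended a homomorphism to a cochain need attention. To handle the first, add to the definition of $G$ the requirement

$$h=t|_{Z_p}\bmod\mathbb Z\quad\text{for some finitely supported cochain }t. \tag{9}$$

We check that (9) is equivalent to continuity of $f=\Psi(h,\omega)$.

Suppose that $f(N_Y)=0$, where we may assume $Y\supset\operatorname{supp}\omega$. Let $db=\psi-z$ with $z$ disjoint from $Y$. On $U=X\setminus\operatorname{supp}z$, write $b=\eta+dv$ by (R1). Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $Y$. The spark $b-\chi\eta-d(\chi v)$ has the same $z$ and vanishes near $Y$, so $h(z)=0$ by (4). Thus $h$ depends only on the coefficients of the finitely many simplices that meet $Y$. Extending and lifting gives (9).

Conversely, assume (9). Choose a subcomplex $L$, with relatively compact complement, that misses the supports of $t$ and $\omega$. Let $Y=\overline{X\setminus L}$. By (F1), and (F2) for $L$, each class in $N_Y$ is represented by a $K$-spark supported in $L$. Both terms of (4) vanish on it.

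So $\Psi$ is again an isomorphism. The proof of Proposition 4 shows that $\Phi$ is well defined and onto. Hence $\mathcal D'=\Psi\circ\Phi$ is onto.

The second step is (8). It goes through, and $\Phi$ is injective, provided that:

> $(*)$ Every finitely supported $p$-cochain $t$ that is integer-valued on $Z_p$ equals $m+\delta s$, with $m$ integral and $m,s$ finitely supported.

This condition is also necessary. If $t$ violates it, then $(\theta,c)=(Wt,-\delta t)$ satisfies (iii) but not (ii).

To interpret $(*)$, let $Q=C^p_c(K;\mathbb Z)/\delta C^{p-1}_c(K;\mathbb Z)$. Then $Z_p=\operatorname{Hom}(Q,\mathbb Z)$, and

$$Q\otimes\mathbb T=C_c^p(K;\mathbb R)\big/\bigl(C^p_c(K;\mathbb Z)+\delta C_c^{p-1}(K;\mathbb R)\bigr).$$

So $(*)$ says that the maps $Q\otimes\mathbb T\to\mathbb T$ induced by the elements of $\operatorname{Hom}(Q,\mathbb Z)$ have no common kernel.

By Stein's theorem [Fu, §19], the countable abelian group $Q$ is a direct sum $F\oplus N$, with $F$ free and $\operatorname{Hom}(N,\mathbb Z)=0$. The common kernel is therefore
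$$N\otimes\mathbb T=\operatorname{coker}(N\to N\otimes\mathbb R).$$
Since $N$ is countable, this vanishes exactly when $N$ is torsion, that is, when $Q/\mathrm{torsion}$ is free.

Finally, $Q$ is the direct sum of $H^p_c(K;\mathbb Z)$ and the free group $\delta C^p_c(K;\mathbb Z)$. The map $t\mapsto t^*$ identifies $H^p_c(K;\mathbb Z)$ with $H_{q+1}(X;\mathbb Z)$. ∎

**Remark (finite type).** Suppose the locally finite homology group in dimension $p$ is countable, as it is when $X$ has a finite good cover. Then continuity follows from (2) alone. Indeed, countably many generating cycles, together with $\partial$, give a continuous surjection of Polish groups
$$C^{\mathrm{lf}}_{p+1}(K)\oplus\mathbb Z^{(\mathbb N)}\to Z_p,$$
where chains carry the product topology and the second summand is discrete. This map is open by the open mapping theorem for Polish groups, and its composite with $h$ is continuous by (3). So $h$ is continuous and kills an open subgroup, which gives (9). Thus Theorem B contains the finite-type duality, whether or not continuity is imposed.

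### A counterexample to the unrestricted statement

Let $X$ be the complement of a dyadic solenoid in $S^3$. By Alexander duality, $X$ is connected and $H_1(X;\mathbb Z)\cong\mathbb Z[\frac12]$. Take $p=2$ and $q=0$, and let $\gamma$ be a finite cycle representing $1$. By (R1), the current $\frac13\gamma$ is cohomologous, with compact supports, to a closed form $\theta$.

Since $\frac13\notin\mathbb Z[\frac12]$, the class of $\theta$ in $H_1(X;\mathbb R)=\mathbb R$ is not integral. Hence $[\theta]\neq0$ in $\hat H^2_c$.

On the other hand, $H^1(X;\mathbb Z)=\operatorname{Hom}(\mathbb Z[\frac12],\mathbb Z)=0$, so every integrally flat cycle $S$ of degree one is exact. By (1),
$$\langle[\theta],[b]\rangle=\int_X\theta\wedge S=0\qquad\text{for every }[b]\in\hat H^0 .$$
So $\mathcal D'$ is not injective, whatever topology is placed on $\hat H^0$.
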